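# A short proof that the subcritical random-cluster mass is analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alimonte and Gassmann proved that the inverse correlation length of the random-cluster model on $\mathbb Z^d$ is jointly analytic in the edge parameter and the direction throughout the subcritical phase. We give a short proof of this theorem. Its only input beyond textbook facts is the exponential tail of the cluster volume. It uses no transfer operator, spectral perturbation theory or cluster expansion, and it assumes no result of Ornstein–Zernike theory.

## 1. Introduction

Fix $d\ge2$ and $q\ge1$. Let $\phi_p$ be the free random-cluster (FK) measure on $\mathbb Z^d$, and let $p_c$ be its critical point. The *mass*, or inverse correlation length, is
$$
m_p(x)=-\lim_{n\to\infty}\frac1n\log\phi_p(0\leftrightarrow[nx]),\qquad x\in\mathbb R^d,
$$
where $[y]$ is a lattice point closest to $y$.

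**Theorem** (D'Alimonte–Gassmann [6]). *The map $(p,x)\mapsto m_p(x)$ is real analytic on $(0,p_c)\times(\mathbb R^d\setminus\{0\})$.*

By the Edwards–Sokal coupling, the same holds for the Ising and Potts masses at $0<\beta<\beta_c$.

**Previous work.** Campanino, Chayes and Chayes [3] proved analyticity of the mass for Bernoulli percolation. Campanino, Ioffe and Velenik [5] proved analyticity in $x$ at fixed $p$ for all $q\geq1$, under a hypothesis later verified for all $p<p_c$ in [8]. To our knowledge, the only proof of the full theorem is that of [6]. It combines:

- the irreducible decomposition, mass gap and curvature theorem of [5];
- the Ruelle–Perron–Frobenius theorem of [4];
- an extension to subgraphs of Ott's cluster expansion [12], which is built on Glauber dynamics;
- Kato's perturbation theory in several variables.

**What is new.** The statement is that of [6]. The proof is new, and replaces all four ingredients by three elementary arguments.

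1. A short induction on one monotone coupling extends cluster probabilities to complex $p$ (Section 3).
2. Slicing a long cluster along sparse hyperplanes, followed by a local surgery, shows that it has linearly many cut edges (Section 4). No cones or mixing estimates are needed.
3. Inclusion–exclusion over cut edges gives a scalar renewal equation. Its kernel is a finite signed sum of products of cluster probabilities, so it is holomorphic. We prove its decay only for *real* $p$, where it is nonnegative, and the two-constants theorem carries the decay to complex $p$ (Section 5).

The implicit function theorem then finishes the proof (Section 6).

**Borrowed ideas.** The coupling is a standard disagreement coupling in the spirit of [2]. Bounds like Lemma 1 were obtained by cluster expansion in [6, 7], and a different route from couplings to zero-freeness appears in [15]. The renewal approach to the mass goes back to [3] and earlier work. Proposition 3 is a weak form of the cone-point estimate of [5]. Separating regions where the cluster is thin is also used in [1], and the surgery is of pattern-theorem type [11]. The random memories in Lemma 4 come from Ott and Velenik [13].

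## 2. Standard facts

We identify a configuration with its set of open edges and put $v=p/(1-p)$. For a finite edge set $F$, the free measure $\phi_{F,p}$ gives $\omega\subset F$ a probability proportional to $v^{|\omega|}q^{\#\text{clusters}}$. Edges outside $F$ are closed, and $\phi_{F,p}\to\phi_p$ as $F$ exhausts the lattice. Let $\mathcal C_y$ be the cluster of $y$. For a graph, $|\cdot|$ counts vertices. For a vertex set $V$, let $\overline V$ be the set of edges with an endpoint in $V$.

Facts (a)–(c) are in [9, Chapters 3–4]. Fact (d), which [6] also uses, is [10, Theorem 1.5]; it also follows from [8] and [9, §5.6].

**(a) Finite energy.** Opening an edge multiplies the weight of a configuration by $v$ or $v/q$. So each edge is closed with conditional probability at least $1-p$.

**(b) Markov property.** Conditioning on an edge set $S$ being closed turns $\phi_F$ into $\phi_{F\setminus S}$. Given a configuration on $\overline V$ with no open edge from $V$ to $V^c$, the other edges have law $\phi_{F\setminus\overline V}$.

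**(c) Monotonicity.** The measure $\phi_{F,p}$ satisfies the FKG inequality and increases stochastically in $F$ and $p$. Its conditional law given the states of some edges increases stochastically in those states.

**(d) Sharpness.** For $p<p_c$ there are $\alpha,C>0$ with $\phi_p(|\mathcal C_0|\ge N)\le Ce^{-\alpha N}$ for all $N$.

From now on $p<p_c$. We record three consequences.

**Weights.** For finite vertex sets put
$$
\rho_p(V)=\phi_p(\overline V\text{ is closed}),\qquad \rho_p(V\mid U)=\frac{\rho_p(V\cup U)}{\rho_p(U)}.
$$
By (a)–(c), $\rho_p(V\mid U)$ is at least $(1-p)^{2d|V|}$ and is nondecreasing in $U$. An *animal* is a finite connected subgraph $A=(V,E)$ of $\mathbb Z^d$. Its weight is
$$
w_p(A):=v^{|E|+1}q^{-|V|}\rho_p(V)=\frac vq\,\phi_p(A\text{ is a cluster}).\tag{1}
$$
The second equality follows by closing the edges of $A$.

**Distinct clusters.** If each $\mathcal E_i$ is an increasing event determined by $\mathcal C_{y_i}$, then
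$$
\phi_p\Big(\text{the }\mathcal C_{y_i}\text{ are distinct and all }\mathcal E_i\text{ occur}\Big)\le\prod_i\phi_p(\mathcal E_i).\tag{2}
$$
Indeed, reveal the clusters one at a time. By (b) and (c), the unrevealed configuration is always dominated by $\phi_p$.

**Convex duality.** By FKG, $G_p(x)=\phi_p(0\leftrightarrow x)$ is supermultiplicative. Hence $G_p(x)\le e^{-m_p(x)}$ on $\mathbb Z^d$, and $m_p$ is a norm, with positivity given by (d). Thus $m_p(x)=\max_{s\in\mathcal W_p}s\cdot x$ for the convex body
$$
\mathcal W_p=\{s\in\mathbb R^d:\ s\cdot x\le m_p(x)\text{ for all }x\}.
$$
Put $\chi_p(s)=\sum_{x\in\mathbb Z^d}e^{s\cdot x}G_p(x)$. The bound on $G_p$ and the definition of $m_p$ give
$$
\operatorname{int}\mathcal W_p\subset\{s:\chi_p(s)<\infty\}\subset\mathcal W_p.\tag{3}
$$

**Conventions.** Fix $p_0\in(0,p_c)$ and $x_0\ne0$. We prove analyticity at $(p_0,x_0)$. Write $v=v_0e^z$ with $v_0=p_0/(1-p_0)$. We now index all quantities by $z$ instead of $p$, so the subscript $0$ refers to $p_0$. Real $z$ is always taken in a small interval around $0$, on which (d) holds uniformly by (c).

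Choose $t\in\mathcal W_0$ with $t\cdot x_0=m_0(x_0)$. By lattice symmetry we may assume $t_1\ge\dots\ge t_d\ge0$, and then $t_1>0$. We have
$$
e^{t\cdot x}G_0(x)\le1\qquad(x\in\mathbb Z^d).\tag{4}
$$
Positive constants $c,C$ may change from line to line. They depend only on $d,q,p_0,t$.

## 3. One coupling and two consequences

Let $z$ be real, let $F$ be finite, and let $f\in F$ be an edge with endpoint $o$. Sample $\omega\sim\phi_F$ and $\omega'\sim\phi_{F\setminus f}$ edge by edge from their conditional laws, using the same uniform variable for both. Start with $f$. Continue as long as some unrevealed edge of $F$ touches the revealed $\omega$-cluster of $o$. By (c), $\omega'\subset\omega$ on the revealed edges.

Let $D$ be the revealed set when this stops. All edges leaving the vertex set of $\mathcal C_o(\omega)$ are closed in both configurations. By (b), both have conditional law $\phi_{F\setminus D}$ on the remaining edges, and we take them equal there.

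The set $D$ is connected, contains $f$, and has at most $2d|\mathcal C_o(\omega)|$ edges. By (c) and (d), there are $\beta,B>0$, independent of $F,f,z$, such that
$$
\mathbf E\big[|D|e^{2\beta|D|}\big]\le B.\tag{5}
$$

**Lemma 1.** *There is $\delta>0$ such that, for every animal $A$, the function $z\mapsto w_z(A)$ extends holomorphically to $|z|<\delta$, with*
$$
|w_z(A)|\le e^{C|z||A|}\,w_0(A).
$$

*Proof.* Put $Z_F=\phi_{F,0}[e^{z|\omega|}]$. Choose $\delta\le\beta$ with $1-B\delta\ge e^{-\beta}$. We show by induction on $|F|$ that, for $|z|<\delta$,
$$
|Z_F-Z_{F\setminus f}|\le B|z|\,|Z_{F\setminus f}|\qquad\text{for all }f\in F.\tag{6}
$$
Note that (6) implies $|Z_{F\setminus f}|\le(1-B|z|)^{-1}|Z_F|\le e^\beta|Z_F|$. So the induction hypothesis, applied to subsets of $F\setminus f$, gives $|Z_{F\setminus D}|\le e^{\beta|D|}|Z_{F\setminus f}|$ whenever $f\in D\subset F$. The coupling at $p_0$ now yields
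$$
|Z_F-Z_{F\setminus f}|=\Big|\mathbf E\Big[\big(e^{z|\omega\cap D|}-e^{z|\omega'\cap D|}\big)Z_{F\setminus D}\Big]\Big|\le|z|\,\mathbf E\big[|D|e^{2\beta|D|}\big]\,|Z_{F\setminus f}|.
$$
By (5) this proves (6). Since $Z_\emptyset=1$, no $Z_F$ vanishes in the disc.

For real $z$, (b) gives
$$
\phi_{F,z}(\overline V\text{ closed})=\phi_{F,0}(\overline V\text{ closed})\,\frac{Z_{F\setminus\overline V}}{Z_F}.
$$
The last ratio is holomorphic in the disc, with modulus at most $(1-B|z|)^{-2d|V|}\le e^{C|z||V|}$. Let $F$ exhaust the lattice. By Vitali's theorem, $\rho_z(V)$ extends holomorphically, with $|\rho_z(V)|\le e^{C|z||V|}\rho_0(V)$. Now use (1). ∎

**Lemma 2.** *Let $z$ be real. If $V$ and $U\subset U'$ are finite vertex sets with $\operatorname{dist}(V,U'\setminus U)\ge r$, then*
$$
\frac{\rho_z(V\mid U)}{\rho_z(V\mid U')}\ge\exp\big(-C|V|e^{-\beta r}\big).
$$

*Proof.* In the coupling, $\omega$ and $\omega'$ can differ at an edge $g$ only if $g\in D$. By (5) and (a),
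$$
\big|\log\phi_F(g\text{ closed})-\log\phi_{F\setminus f}(g\text{ closed})\big|\le Ce^{-2\beta\operatorname{dist}(f,g)}
$$
for all $F,f,g$. Enumerate $\overline V=\{g_1,g_2,\dots\}$. By (b),
$$
\phi_{F\setminus\overline U}(\overline V\text{ closed})=\prod_i\phi_{F\setminus(\overline U\cup\{g_1,\dots,g_{i-1}\})}(g_i\text{ closed}).
$$
Remove the edges $f\in\overline{U'\setminus U}$ from $F$ one at a time. The logarithm of the product changes in total by at most $C\sum_{f,i}e^{-2\beta\operatorname{dist}(f,g_i)}\le C|V|e^{-\beta r}$. Let $F$ exhaust the lattice. ∎

## 4. Long clusters have many cuts

Define the *height* $h(y)=t\cdot y/t_1$. The unit vectors satisfy $h(e_1)=1$ and $0\le h(e_i)\le1$. An edge *crosses level* $r\in\mathbb R$ if it joins $\{h\le r\}$ to $\{h>r\}$. Each edge crosses at most one integer level.

A *marked animal* is a triple $\gamma=(A,a,b)$, where $a,b$ are vertices of the animal $A$. Put $|\gamma|=|A|$ and $w_z(\gamma)=w_z(A)$. A *cut* of $\gamma$ is an edge $\{u,u+e_1\}$ of $A$ such that

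- $h(a)\le h(u)<h(b)$, and
- no other edge of $A$ crosses level $h(u)$.

We call $h(u)$ the level of the cut. The levels of distinct cuts differ by at least $1$. Let $K(\gamma)$ be the set of cuts, and let $\Gamma_{N,x}$ be the set of marked animals $(A,0,x)$ with $|A|=N$.

**Proposition 3.** *There is $\varepsilon>0$ such that, for all $N$ and $x$,*
$$
e^{t\cdot x}\sum_{\gamma\in\Gamma_{N,x}:\ |K(\gamma)|<\varepsilon N}w_0(\gamma)\le Ce^{-cN}.
$$

*Proof.* We work at $p_0$. By (1), $w_0(A)$ is a constant multiple of the probability that $\mathcal C_0=A$. By (4) we may take $N$ large. By (d) we may assume $t\cdot x\ge\alpha N/2$. Thus $n=h(x)$ satisfies $\sigma N\le n\le N$, where $\sigma=\alpha/(2t_1)$.

**Step 1: slicing.** Let $L\ge12$ be an integer, to be fixed at the end of this step. Until then, constants do not depend on $L$. Put $J=\lfloor n/L\rfloor-1$. For large $N$ we have $\sigma N/(2L)\le J\le N/L$.

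Let $(A,0,x)\in\Gamma_{N,x}$. Since $A$ has at most $dN$ edges, we can choose $r_0\in\{0,\dots,L-1\}$ so that the set $R$ of edges of $A$ crossing a level in $r_0+L\mathbb Z$ has $|R|\le dN/L$. Deleting $R$ breaks $A$ into *pieces*. Each piece contains an endpoint of an edge of $R$ and lies in one slab
$$
\{r_0+jL<h\le r_0+(j+1)L\}.
$$
A path from $0$ to $x$ traverses the slabs $0\le j<J$. So each of these slabs contains a piece $P_j$ that rises at least $L-2$ above some endpoint $a_j\in P_j$ of an edge of $R$. Call such a slab *bad* if it contains another piece with at least $L/4$ vertices. Call $A$ *bad* if at least $J/2$ slabs are bad.

For a bad animal, record the set $R$, the set of vertices $a_j$, and a set of $\lceil J/2\rceil$ endpoints of edges of $R$ lying in distinct additional large pieces.

There are at most $L^{CN/L}$ possible records. To see this, pick an endpoint of each edge of $R$. Order these points along a walk from $0$ of length at most $2N$ that visits all of $A$. Their successive increments $y_i$ satisfy $\sum\|y_i\|_1\le2N$. For a given $|R|$, the number of such sequences is at most
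$$
e^{2N/L}\Big(\sum_{y\in\mathbb Z^d}e^{-\|y\|_1/L}\Big)^{|R|}\le e^{2N/L}(3L)^{d|R|}.
$$
The directions of the edges and the choice of recorded endpoints contribute a factor $C^{|R|}$. Summing over $|R|\le dN/L$ gives the claimed count.

Fix a record, and suppose $\mathcal C_0$ has this record. Close the edges of $R$, at a cost $C^{|R|}$ by (a). The pieces become distinct clusters, so (2) applies. A cluster rises $L-2$ above a given vertex with probability at most
$$
\sum_{y:\,h(y)\ge L-2}G_0(y)\le\sum_{y:\,m_0(y)\ge t_1(L-2)}e^{-m_0(y)}\le CL^de^{-t_1L}.
$$
Using (d) for the additional pieces, and then $n\le LJ+2L$, we get
$$
\begin{aligned}
e^{t\cdot x}\sum_{A\text{ bad}}w_0(A)&\le e^{t_1n}L^{CN/L}\big(CL^de^{-t_1L}\big)^J\big(Ce^{-\alpha L/4}\big)^{\lceil J/2\rceil}\\
&\le e^{2t_1L}\exp\Big(CN\frac{\log L}{L}-\frac{\alpha\sigma N}{16}\Big).
\end{aligned}
$$
Fix $L$ so large that this is at most $Ce^{-cN}$. It remains to treat the animals that are not bad.

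**Step 2: bottlenecks.** Put $\ell=\lceil8L/\sigma\rceil$, and let $Q_u$ be the lattice box $u+[-\ell,\ell]^d$. At most $N/\ell\le J/4$ slabs contain more than $\ell$ vertices of $A$. So if $A$ is not bad, at least $J/4$ of the $J$ slabs are not bad and contain at most $\ell$ vertices of $A$.

In each such slab, choose $u\in P_j$ with height within $1$ of the middle of the slab. An edge of $A$ crossing level $h(u)$ belongs to a piece that comes within height $1$ of the boundary of the slab. This piece has at least $L/2-3\ge L/4$ vertices, so it is $P_j$. Since $|P_j|\le\ell$,
$$
0\le h(u)<n,\quad\text{and every edge of }A\text{ crossing level }h(u)\text{ lies in }Q_u.\tag{7}
$$
Keep $M=\lceil cN\rceil$ of these vertices, chosen so that the intervals $I_u=[h(u)-d\ell,h(u)+d\ell]$ are disjoint. Call them the *bottlenecks* of $A$. Note that $h(Q_u)\subset I_u$.

**Step 3: surgery.** For $1\le k\le M$, let $\mathcal A_k$ be the set of non-bad animals in $\Gamma_{N,x}$ with at most $k$ cuts. Take $A\in\mathcal A_k$ and a set $S$ of $k$ of its bottlenecks. For each $u\in S$, add all vertices and edges of $Q_u$ to $A$, and then delete all edges crossing level $h(u)$ except $\{u,u+e_1\}$. Call the result $A^S$. It has three properties.

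1. *It is an animal containing $0$ and $x$, with a cut at each $u\in S$.* Since $h$ is nondecreasing in each coordinate, $Q_u\cap\{h\le h(u)\}$ and $Q_u\cap\{h>h(u)\}$ are both connected. The retained edge joins them. By (7), no edge outside the boxes was deleted, so $A^S$ is connected.
2. *We have $w_0(A)\le C^kw_0(A^S)$.* This follows from (1) and $\rho_0(V\mid U)\ge(1-p_0)^{2d|V|}$.
3. *At most $C^k$ pairs $(A,S)$ give the same $A^S$.* A cut of $A^S$ with level outside $\bigcup_{u\in S}I_u$ is a cut of $A$. So $A^S$ has at most $(2d\ell+2)k$ cuts, and $S$ corresponds to a subset of them. Given $A^S$ and $S$, the animal $A$ is determined by its edges in the $k$ boxes.

Sum over the pairs $(A,S)$ and use (4). For some $C_1\ge1$ independent of $k$,
$$
\Big(\frac Mk\Big)^k\sum_{A\in\mathcal A_k}w_0(A)\le\binom Mk\sum_{A\in\mathcal A_k}w_0(A)\le C_1^k\,G_0(x)\le C_1^k\,e^{-t\cdot x}.
$$
Take $k=\lfloor M/(2C_1)\rfloor$. Then $e^{t\cdot x}\sum_{A\in\mathcal A_k}w_0(A)\le2^{-k}$, and $k\ge\varepsilon N$ for some $\varepsilon>0$ and all large $N$. ∎

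## 5. The renewal kernel

Deleting a set $S\subset K(\gamma)$ of cuts splits $\gamma=(A,a,b)$ into $|S|+1$ *blocks*, ordered by height. We mark each block by its entry and exit vertices. The first block is entered at $a$ and the last is exited at $b$. A deleted cut $\{u,u+e_1\}$ exits one block at $u$ and enters the next at $u+e_1$. Since cut levels differ by at least $1$, the cuts of the blocks are exactly the edges of $K(\gamma)\setminus S$.

Define
$$
w_z^S(\gamma)=\prod_{\gamma'\text{ block of }S}w_z(\gamma'),\qquad\pi_z(\gamma)=\sum_{S\subset K(\gamma)}(-1)^{|S|}w_z^S(\gamma).
$$
Expanding the products gives the renewal identity
$$
\sum_{S\subset K(\gamma)}\ \prod_{\gamma'\text{ block of }S}\pi_z(\gamma')=\sum_{S\subset S'\subset K(\gamma)}(-1)^{|S'\setminus S|}\,w_z^{S'}(\gamma)=w_z(\gamma).\tag{8}
$$

**Lemma 4.** *For real $z$, both $w_z^S(\gamma)$ and $\pi_z(\gamma)$ lie in $[0,w_z(\gamma)]$. If $|K(\gamma)|\ge\varepsilon|\gamma|$, then $\pi_z(\gamma)\le e^{-c|\gamma|}w_z(\gamma)$.*

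*Proof.* We drop the index $z$. Put $N=|\gamma|$ and number the cuts $1,\dots,k$ by height. Let $V_0,\dots,V_k$ be the vertex sets of the blocks obtained by deleting all cuts. Thus cut $i$ separates $V_{i-1}$ from $V_i$.

Take independent random variables $T_j\in\{0,\dots,j\}$, for $1\le j\le k$, with
$$
\mathbf P(T_j\le r)=\frac{\rho(V_j\mid V_{j-r}\cup\dots\cup V_{j-1})}{\rho(V_j\mid V_0\cup\dots\cup V_{j-1})},\qquad0\le r\le j.
$$
The union in the numerator is empty for $r=0$. This is a distribution function because $\rho(V\mid U)$ is nondecreasing in $U$. Call cut $i$ *clear* if $T_j\le j-i$ for all $j\ge i$. Let $Y$ be the number of clear cuts.

All cuts of $S$ are clear exactly when $T_j\le j-i(j)$ for every $j$, where $i(j)$ is the largest element of $S\cup\{0\}$ not exceeding $j$. The product of these probabilities telescopes. The prefactor $v^{|E|+1}q^{-|V|}$ in (1) is multiplicative over blocks, so
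$$
\mathbf P(\text{all cuts of }S\text{ are clear})=\frac{w^S(\gamma)}{w(\gamma)}.
$$
By inclusion–exclusion,
$$
\pi(\gamma)=w(\gamma)\,\mathbf P(Y=0).
$$
This proves the first assertion.

Now let $k\ge\varepsilon N$. The heights of $V_j$ and of $V_0\cup\dots\cup V_{j-r-1}$ differ by at least $r$. So Lemma 2 gives, for all $r\ge0$,
$$
\mathbf P(T_j\le r)\ge\exp(-C|V_j|e^{-\beta r}),\qquad\text{hence}\qquad\mathbf P(T_j>r)\le C|V_j|e^{-\beta r}.\tag{9}
$$
By Jensen's inequality and $\sum_j|V_j|=N$,
$$
\mathbf EY\ge\sum_{i=1}^k\exp\Big(-C\sum_{j\ge i}|V_j|e^{-\beta(j-i)}\Big)\ge ke^{-CN/k}\ge c_1N
$$
for some $c_1>0$.

We finish with a martingale bound. Let $\mathbf E_j$ denote expectation given $T_1,\dots,T_j$. Let $Y^{(j)}$ be the value of $Y$ when $T_j$ is replaced by $0$, and put $\Delta_j=\mathbf E_j[Y^{(j)}-Y]$. The variable $T_j$ obstructs only the cuts $j-T_j<i\le j$, so $0\le\Delta_j\le T_j$. As $Y^{(j)}$ does not depend on $T_j$,
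$$
\mathbf E_{j-1}Y-\mathbf E_jY=\Delta_j-\mathbf E_{j-1}\Delta_j.
$$
Use $\log y\le y-1$, the monotonicity of $e^y-1-y$ on $[0,\infty)$, and (9). For $0<\lambda\le\beta/2$, they give
$$
\log\mathbf E_{j-1}\big[e^{\lambda(\Delta_j-\mathbf E_{j-1}\Delta_j)}\big]\le\mathbf E\big[e^{\lambda T_j}-1-\lambda T_j\big]\le C\lambda^2|V_j|.
$$
Therefore $\mathbf P(Y=0)\le\mathbf Ee^{-\lambda Y}\le\exp(-\lambda c_1N+C\lambda^2N)$. Take $\lambda$ small. ∎

To pass to complex $z$ we use the classical **two-constants theorem** [14, §4.3], in the following form. Let $g$ be holomorphic near the closed disc $|z|\le\eta$. Suppose $|g|\le M_1$ on $[-\eta,\eta]$ and $|g|\le M_2$ on the disc. Then
$$
|g(z)|\le M_1^{1-\theta(z)}M_2^{\theta(z)}\qquad(|z|<\eta).
$$
Here $\theta(z)$ is the harmonic measure of the semicircle in the half-disc containing $z$, and $\theta=0$ on the diameter. It does not depend on $g$, and $\theta(z)\to0$ as $z\to0$.

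**Lemma 5.** *There is $\delta'>0$ such that, for all $N$ and $x$, all subsets $\Gamma\subset\Gamma_{N,x}$ and all complex $|z|<\delta'$,*
$$
\Big|e^{t\cdot x}\sum_{\gamma\in\Gamma}\pi_z(\gamma)\Big|\le Ce^{-cN}.
$$

*Proof.* Let $g(z)$ be the expression inside the modulus. By Lemma 1 it is holomorphic for $|z|<\delta$.

For real $z$, apply Lemma 4 and then Lemma 1. Use Proposition 3 for the animals with fewer than $\varepsilon N$ cuts, and (4) for the others. This gives $|g(z)|\le Ce^{C|z|N-cN}$. So $|g|\le Ce^{-cN}$ on a fixed interval $[-\eta,\eta]$ with $0<\eta<\delta$.

For complex $|z|\le\eta$, Lemma 1 and $w_0^S\le w_0$ give $|\pi_z(\gamma)|\le2^Ne^{C\eta N}w_0(\gamma)$. Hence $|g|\le e^{CN}$ on the disc, by (4).

Apply the two-constants theorem, with $\delta'$ so small that $\theta(z)$ is sufficiently small for $|z|<\delta'$. ∎

## 6. Proof of the theorem

Call $\gamma=(A,a,b)$ a *bridge* if $h(a)-1<h(y)\le h(b)$ for every vertex $y$ of $A$. The following facts are immediate from the definitions.

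- Up to translation, a pair $(\gamma,S)$ with $S\subset K(\gamma)$ is determined by its sequence of blocks, each taken up to translation.
- All blocks other than the first and last are bridges.
- Every nonempty finite sequence of bridges occurs as a sequence of blocks: join each exit to the next entry by an edge in direction $e_1$.
- The displacement $X(\gamma)=b-a+e_1$ is additive over blocks.

Define
$$
\Pi(z,s)=\sum_{N,x}e^{s\cdot(x+e_1)}\sum_{\gamma\in\Gamma_{N,x}\text{ bridge}}\pi_z(\gamma),
$$
and define $\Pi^*$ in the same way without the restriction to bridges. The set $\Gamma_{N,x}$ is empty unless $\|x\|_1<N$. So, by Lemma 5, both series converge uniformly and are holomorphic in a neighbourhood of $(0,t)$ in $\mathbb C^{1+d}$.

From now on $z$ is real and small, and $s$ lies in a small open ball $O\subset\mathbb R^d$ around $t$. Multiply (8) by $e^{s\cdot X(\gamma)}$ and sum over all $\gamma=(A,0,x)$. All terms are nonnegative by Lemma 4. So (1) and the facts above give
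$$
\sum_{j\ge1}\Pi^j\ \le\ \frac vq\,e^{s_1}\chi_z(s)\ \le\ \Pi^*+(\Pi^*)^2\sum_{j\ge0}\Pi^j.
$$
Hence $\chi_z(s)<\infty$ if and only if $\Pi(z,s)<1$.

Write $\nabla$ for the gradient in $s$. The one-vertex bridge and the bridges formed by a single edge from $0$ to $e_i$, $i\ge2$, have no cuts. For them $\pi_z=w_z>0$. Their displacements $e_1$ and $e_1+e_i$ span $\mathbb R^d$. Moreover, every bridge has $t\cdot X\ge t_1$. Termwise differentiation therefore shows that
$$
t\cdot\nabla\Pi>0\qquad\text{and}\qquad\nabla^2\Pi\text{ is positive definite}.\tag{10}
$$

We claim that
$$
\mathcal W_z\cap O=\{s\in O:\Pi(z,s)\le1\}.\tag{11}
$$
A point of $\mathcal W_z\cap O$ is a limit of interior points of $\mathcal W_z$, at which $\Pi<1$ by (3). Conversely, if $\Pi(z,s)\le1$, then $\Pi(z,s-rt)<1$ for small $r>0$, by (10). Then $s-rt\in\mathcal W_z$ by (3), and $\mathcal W_z$ is closed. This proves (11).

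The point $t$ maximises $s\cdot x_0$ over $\mathcal W_0$. By (11) and the Lagrange multiplier rule, $\Pi(0,t)=1$ and $x_0=\lambda_0\nabla\Pi(0,t)$ for some $\lambda_0$. Taking the scalar product with $t$ shows that $\lambda_0>0$.

Consider the analytic system
$$
\Pi(z,s)=1,\qquad\lambda\nabla\Pi(z,s)=x
$$
in the unknowns $(s,\lambda)$. Its Jacobian at $(z,x,s,\lambda)=(0,x_0,t,\lambda_0)$ is invertible. Indeed, a vector $(\xi,\mu)$ in its kernel satisfies
$$
\xi\cdot\nabla\Pi=0,\qquad\lambda_0\nabla^2\Pi\,\xi+\mu\nabla\Pi=0.
$$
Then $\xi\cdot\nabla^2\Pi\,\xi=0$, so (10) gives $\xi=0$ and then $\mu=0$. The analytic implicit function theorem provides an analytic solution $s(z,x)\in O$, $\lambda(z,x)>0$ for $(z,x)$ near $(0,x_0)$.

By (11), $s=s(z,x)$ lies in $\mathcal W_z$. For any $s'\in\mathcal W_z\cap O$, convexity of $\Pi(z,\cdot)$ gives
$$
(s'-s)\cdot x\le\lambda\big(\Pi(z,s')-\Pi(z,s)\big)\le0.
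$$
A local maximum of a linear function on a convex set is global. Therefore
$$
m_z(x)=s(z,x)\cdot x
$$
near $(0,x_0)$, and the right-hand side is analytic. Since $z=\log\big(p/((1-p)v_0)\big)$ is analytic in $p$, the theorem follows. ∎

## References

[1] Y. Aoun and K. Khettabi, *Non-perturbative finite connectivities in supercritical Bernoulli percolation on $\mathbb Z^d$ with $d\ge3$*, arXiv:2610.08682.

[2] J. van den Berg and C. Maes, *Disagreement percolation in the study of Markov fields*, Ann. Probab. 22 (1994), 749–763.

[3] M. Campanino, J. T. Chayes and L. Chayes, *Gaussian fluctuations of connectivities in the subcritical regime of percolation*, Probab. Theory Related Fields 88 (1991), 269–341.

[4] M. Campanino, D. Ioffe and Y. Velenik, *Ornstein–Zernike theory for finite range Ising models above $T_c$*, Probab. Theory Related Fields 125 (2003), 305–349.

[5] M. Campanino, D. Ioffe and Y. Velenik, *Fluctuation theory of connectivities for subcritical random cluster models*, Ann. Probab. 36 (2008), 1287–1321.

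[6] L. D'Alimonte and L. Gassmann, *Analyticity of the correlation length in subcritical FK-percolation and Potts models*, arXiv:2610.23843.

[7] L. D'Alimonte and L. Gassmann, *Uniform analyticity of local observables in FK-percolation and analyticity of the Ising spontaneous magnetisation*, arXiv:2604.18558.

[8] H. Duminil-Copin, A. Raoufi and V. Tassion, *Sharp phase transition for the random-cluster and Potts models via decision trees*, Ann. of Math. 189 (2019), 75–99.

[9] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[10] T. Hutchcroft, *New critical exponent inequalities for percolation and the random cluster model*, Probab. Math. Phys. 1 (2020), 147–165. Numbering as in arXiv:1901.10363.

[11] N. Madras, *A pattern theorem for lattice clusters*, Ann. Comb. 3 (1999), 357–384.

[12] S. Ott, *Weak mixing and analyticity in Random Cluster and low temperature Ising models*, arXiv:2003.05879.

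[13] S. Ott and Y. Velenik, *Potts models with a defect line*, Comm. Math. Phys. 362 (2018), 55–106.

[14] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[15] S. Shao and K. Shi, *Coupling independence implies zero-freeness*, arXiv:2610.12456.
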